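\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{re}[thry]{Remark}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\BC{H^{1,1}_{BC}(X,\R)}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt \bigskip}

\begin{document}

\title{The pseudo-effective cone of a non-K\"ahlerian surface\\
without regularization of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Teleman's theorem: on a compact complex surface with
odd first Betti number, the pseudo-effective cone is generated by one exact
class and by the finitely many irreducible curves of negative
self-intersection.

Earlier proofs depend on Demailly's regularization theorem, directly or through
Buchdahl's ampleness criterion. We replace it by an integration by parts against
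a partition of unity. The curves come from the H\"ormander--Bombieri theorem,
so Siu's analyticity theorem is not needed either.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex surface with $b_1(X)$ odd. This note is
about the following question:

\begin{quote}
{\it Which classes in the Bott--Chern space $\BC$ contain a closed positive
current?}
\end{quote}

Such classes are called pseudo-effective, and they form a cone ${\cal P}(X)$.
Teleman gave the answer in \cite[Theorem 3.5, Corollaries 3.6 and 3.8]{Te}.
The classes which vanish in de Rham cohomology form a line, with a generator
$\gamma_0$ of positive degree. The set ${\cal N}(X)$ of irreducible curves with
negative self-intersection is finite, and
\begin{align*}
{\cal P}(X)&=\{c\mid c\cdot\omega\geq 0\ \hbox{ for every Gauduchon form }\omega\}\\
&=\R_{\geq0}\,\gamma_0+\sum_{D\in{\cal N}(X)}\R_{\geq0}\,\{D\}\ .
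\end{align*}
We will prove all these statements (Proposition \ref{line}, Remark
\ref{finite} and Theorem \ref{main}). Two approaches are already available.

\begin{enumerate}
\item {\it Through an ampleness criterion.} Teleman applies a separation
argument to a variant of Buchdahl's Nakai--Moishezon criterion \cite{Bu2}. That
criterion rests on Siu's theorem \cite{Si} and on Demailly's regularization of
currents \cite{De1}. He also uses the existence of an exact positive current,
and Kodaira's classification to see that ${\cal N}(X)$ is finite.

\item {\it Through nefness.} By Lamari's duality lemma \cite{La}, a class of
non-negative degree for all Gauduchon metrics contains a positive current. One
removes from this current the part carried by curves and shows that the
remainder $R$ is nef. On a non-K\"ahlerian surface this forces $R$ to be exact.
This is the shortest route we know in the literature; see Boucksom
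\cite[\S4.4.2]{Bo} and Chiose--Toma \cite[\S2.1]{CT}. The difficulty lies in the
nefness of $R$, which is again derived from Demailly's theorem.
\end{enumerate}

We keep the outline of the second approach and remove its difficult step. What
is needed is only the inequality $\{R\}^2\geq0$, and this can be proved without
constructing any almost positive form on $X$. Suppose that a current $T$ has
smooth local potentials $u_j$, and let $(\chi_j)$ be a partition of unity. For
a closed positive current $S$ one has
$$\{T\}\cdot\{S\}=\sum_j\int_X u_j\,dd^c\chi_j\wedge S\ .$$
Each term stays non-negative when $u_j$ is replaced by {\it any} continuous
plurisubharmonic function. So, for singular $T$, we approximate each potential
separately in its own chart, never glue the approximations, and pass to the
limit by dominated convergence.

The resulting inequality (Theorem \ref{ineq}) is known, since it follows from
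\cite{De1}; our contribution is its direct proof. We borrow from B\l ocki and
Ko\l odziej \cite{BK} the use of logarithmic convexity to compare local
approximations in two charts. They glue these approximations, which requires
the Lelong numbers to vanish everywhere. We need them to vanish only almost
everywhere with respect to $S$. A related estimate on almost complex
four-manifolds is obtained in \cite{OA} by heat kernel methods.

Apart from the existence of Gauduchon metrics \cite{G}, scalar elliptic theory
and the basic properties of plurisubharmonic functions, we use two textbook
facts.

\begin{itemize}
\item[(A)] (H\"ormander--Bombieri; \cite[\S4.4]{Ho}, see also
\cite[Ch.~VIII, \S7]{De2}.) {\it Let $u\not\equiv-\infty$ be plurisubharmonic
on a domain in $\C^n$. The points having no neighbourhood on which $e^{-u}$ is
integrable form a nowhere dense analytic subset.}

\item[(B)] (Skoda--El Mir and the support theorems; \cite[Ch.~III, \S2]{De2}.)
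{\it A closed positive $(1,1)$-current $T$ on a surface has no mass on points.
Its restriction ${\bf 1}_CT$ to an irreducible curve $C$ is a non-negative
multiple of the integration current $[C]$.}
\end{itemize}

Fact (A) is a local consequence of H\"ormander's $L^2$ estimate, and both facts
are among the usual ingredients of Siu's decomposition theorem. No
classification result for surfaces is used.

\section{An intersection inequality and negativity}

In this section $X$ is any compact connected complex surface, and a {\it curve}
is a compact, reduced, irreducible curve. We put
$d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$.
The space $\BC$ consists of the closed real $(1,1)$-forms modulo
$dd^cA^0(X,\R)$. A class $c=\{\theta\}$ can be paired with any $dd^c$-closed
real $(1,1)$-form $\eta$ by $c\cdot\eta:=\int_X\theta\wedge\eta$. In particular
two classes have an intersection number. A {\it Gauduchon form} is a positive
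definite $dd^c$-closed $(1,1)$-form; we fix one, $\omega$.

A closed positive $(1,1)$-current $T$ is locally $dd^cu$ with $u$
plurisubharmonic (psh). Globally it is $\theta+dd^c\varphi$ with $\theta$
smooth and $\varphi$ integrable. Its class $\{T\}:=\{\theta\}$ satisfies
$\{T\}\cdot\eta=\int_XT\wedge\eta$. For a curve $C$ we write $\{C\}$ for the
class of $[C]$. We say that $T$ {\it charges} a Borel set if the measure
$T\wedge\omega$ is non-zero on it. The coefficients of $T$ are absolutely
continuous with respect to this measure.

For a local potential $u$ of $T$ in a chart, put
$$u^r(x):=\max_{|y-x|\leq r}u(y)\ .$$
This is a finite, non-decreasing, convex function of $\log r$
\cite[Ch.~I, \S5]{De2}. It is continuous in $x$, because $u^r(y)$ lies between
the two numbers $u^{r\pm|x-y|}(x)$. As a continuous supremum of translates of
$u$, it is psh. The {\it Lelong number}
$$\nu_T(x):=\lim_{r\to0}\frac{u^r(x)}{\log r}\geq0$$
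depends neither on the potential nor on the chart. Convexity gives, for fixed
$x$ and $A>1$,
\begin{align}
u^{Ar}(x)-u^r(x)&\searrow\nu_T(x)\log A&&\hbox{as } r\searrow0\ ,\label{slope}\\
u(y)&\leq\nu_T(x)\log|y-x|+O(1)&&\hbox{as } y\to x\ .\label{pole}
\end{align}

\begin{thry}\label{ineq}
Let $S$, $T$ be closed positive $(1,1)$-currents on $X$. If $S$ does not charge
the set $\{\nu_T>0\}$, then $\{T\}\cdot\{S\}\geq0$.
\end{thry}

\pf Cover $X$ by finitely many charts $U_j$ on which $T=dd^cu_j$. Let
$(\chi_j)$ be a smooth partition of unity with compact supports
$K_j\subset U_j$. The differences $h_{jk}=u_j-u_k$ are pluriharmonic, so
$$f_j:=\sum_k\chi_kh_{jk}=u_j-\sum_k\chi_ku_k$$
is smooth on $U_j$. The forms $dd^cf_j$ are the restrictions of the global form
$\theta=T-dd^c(\sum_k\chi_ku_k)$, which represents $\{T\}$.

Consider the signed measures $\mu_j:=dd^c\chi_j\wedge S$. They are supported in
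$K_j$, and $\sum_j\mu_j=0$. Since $S$ is closed,
\begin{equation}\label{parts}
\int v\,d\mu_j=\int\chi_j\,dd^cv\wedge S
\end{equation}
for every function $v$ which is smooth near $K_j$. Taking $v=f_j$ and summing,
we get
\begin{equation}\label{number}
\{T\}\cdot\{S\}=\sum_{j,k}\int\chi_kh_{jk}\,d\mu_j\ .
\end{equation}
Formula (\ref{parts}) also shows that $\int v\,d\mu_j\geq0$ if $v$ is smooth and
psh near $K_j$. By convolution, the same holds if $v$ is continuous and psh
near $K_j$. Apply this to $u_j^r$, formed in the chart $U_j$ with $r$ small.
The continuous function $\sum_k\chi_ku_k^r$ is defined on all of $X$, so its
integral against $\sum_j\mu_j$ vanishes. Subtracting it, we obtain
\begin{equation}\label{approx}
0\leq\sum_j\int u_j^r\,d\mu_j=\sum_{j,k}\int\chi_k\,(u_j^r-u_k^r)\,d\mu_j\ .
\end{equation}

It remains to let $r\to0$. Choose $A>1$ such that, for all $j,k$, all
$x\in K_j\cap K_k$ and all small $r$, the ball of centre $x$ and radius $r$ in
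the chart $U_j$ lies in the ball of centre $x$ and radius $Ar$ in the chart
$U_k$. Since $u_j=u_k+h_{jk}$ with $h_{jk}$ smooth, we have
$u_j^r\leq u_k^{Ar}+h_{jk}+O(r)$ uniformly on $K_j\cap K_k$. Together with the
same inequality for the pair $(k,j)$, this gives
$$|u_j^r-u_k^r-h_{jk}|\leq(u_j^{Ar}-u_j^r)+(u_k^{Ar}-u_k^r)+O(r)
\quad\hbox{on }K_j\cap K_k\ .$$
The two brackets are continuous functions, and by (\ref{slope}) they decrease
to $\nu_T\log A$. Hence $u_j^r-u_k^r$ is uniformly bounded on $K_j\cap K_k$,
and it tends to $h_{jk}$ wherever $\nu_T=0$. By hypothesis, this is the case
$|\mu_j|$-almost everywhere. By dominated convergence, the right-hand side of
(\ref{approx}) tends to that of (\ref{number}).
\qed

\begin{co}\label{square}
If a closed positive $(1,1)$-current $R$ charges no curve, then
$\{R\}^2\geq0$.
\end{co}

\pf For an integer $m\geq1$, let $Z_m$ be the set of points near which
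$e^{-mu}$ is not integrable, where $u$ is any local potential of $R$. By (A)
and the compactness of $X$, this is a finite union of points and curves, so $R$
does not charge it. If $\nu_R(x)>0$, choose $m$ with $m\nu_R(x)\geq4$. Then
(\ref{pole}) bounds $e^{-mu(y)}$ from below by a positive multiple of
$|y-x|^{-4}$ near $x$, so $x\in Z_m$. Thus $\{\nu_R>0\}\subset\bigcup_mZ_m$,
and Theorem \ref{ineq} applies with $S=T=R$.
\qed

We now turn to the opposite inequality. The next two statements are standard
(compare \cite{Bu1}, \cite{La} and \cite[Lemma 2.3]{Te}), and we recall their
proofs.

\begin{lm}\label{index}
If $c\in\BC$ is non-zero and $c\cdot\omega=0$, then $c^2<0$.
\end{lm}

\pf The operator $f\mapsto dd^cf\wedge\omega$, from real functions to real
$4$-forms, is elliptic of index $0$. Its kernel consists of the constants, by
the maximum principle. Its image therefore has codimension one, and, since
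$dd^c\omega=0$, it is the space of $4$-forms with zero integral. So $c$ has a
representative $\theta$ with $\theta\wedge\omega=0$. Such a real $(1,1)$-form is
anti-self-dual, whence $c^2=-\|\theta\|_{L^2}^2<0$.
\qed

Let $\Gamma$ be the kernel of the natural map $\BC\to H^2(X,\R)$. By Stokes'
theorem, $\Gamma$ is orthogonal to all of $\BC$.

\begin{pr}\label{line}
Suppose that $b_1(X)$ is odd.
\begin{enumerate}
\item $\Gamma$ is a line. It has a generator $\gamma_0$ whose pairing with
every Gauduchon form is positive.
\item Every $c\in\BC$ satisfies $c^2\leq0$, with equality if and only if
$c\in\Gamma$.
\end{enumerate}
\end{pr}

\pf 1. Consider the real linear map $H^1(X,\R)\to H^{0,1}(X)$,
$[a]\mapsto[a^{0,1}]$. It is injective. Indeed, if $a^{0,1}=\bar\partial f$,
then $0=da=\partial\bar\partial(f-\bar f)$, so ${\rm Im}\,f$ is constant and
$a=d({\rm Re}\,f)$.

If $\Gamma$ were zero, this map would also be surjective. For a
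$\bar\partial$-closed $(0,1)$-form $\beta$, the exact real $(1,1)$-form
$d(\beta+\bar\beta)$ would equal $dd^cf$ with $f$ real, and the closed form
$\beta+\bar\beta-d^cf$ would be mapped to $[\beta]$. Then $b_1(X)=2h^{0,1}(X)$
would be even. So $\Gamma\neq0$.

By Lemma \ref{index}, the pairing with any Gauduchon form is injective on
$\Gamma$. Hence $\Gamma$ is a line. The sign of this pairing on a generator
does not depend on the Gauduchon form, because these forms make up a convex set.

2. Choose $t\in\R$ with $(c-t\gamma_0)\cdot\omega=0$. Since
$c^2=(c-t\gamma_0)^2$, the claim follows from Lemma \ref{index}.
\qed

\section{Curves and pseudo-effectiveness}

From now on $b_1(X)$ is odd.

\begin{re}\label{finite}
The set ${\cal N}(X)$ of curves with negative self-intersection is finite.
\end{re}

\pf The quotient $\BC/\Gamma$ embeds in $H^2(X,\R)$, so it has finite
dimension. By Proposition \ref{line}, the opposite of the intersection form
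makes it a Euclidean space. Distinct curves intersect non-negatively, so the
unit vectors $\{D\}/\sqrt{-D^2}$, $D\in{\cal N}(X)$, are at mutual distance at
least $\sqrt2$. The unit sphere is compact, so there are only finitely many.
\qed

The next lemma, and the use of the Hahn--Banach theorem to prove it, are due to
Lamari \cite[Lemme 3.3]{La}.

\begin{lm}\label{duality}
If $c\in\BC$ pairs non-negatively with every Gauduchon form, then $c$ contains
a closed positive current.
\end{lm}

\pf Let $E\subset A^{1,1}(X,\R)$ be the space of $dd^c$-closed forms. Since
$c\cdot\omega\geq0$, the formula
$$p(\eta):=(c\cdot\omega)\,\inf\{t\in\R\mid\eta\leq t\omega\}$$
defines a sublinear function on $A^{1,1}(X,\R)$. If $\eta\in E$ and
$t\omega-\eta$ is positive definite, then $t\omega-\eta$ is a Gauduchon form,
so $c\cdot\eta\leq t\,c\cdot\omega$. Thus $c\cdot\eta\leq p(\eta)$ on $E$.

By the Hahn--Banach theorem, $\eta\mapsto c\cdot\eta$ extends to a linear form
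$T\leq p$ on $A^{1,1}(X,\R)$. This form is continuous for the uniform norm, and
$T(\eta)\leq0$ when $\eta\leq0$. So $T$ is a positive current. It is closed:
for every real $1$-form $a$, the form $(da)^{1,1}$ lies in $E$ and
$c\cdot(da)^{1,1}=0$.

Finally, the class $e=\{T\}-c$ pairs to zero with all of $E$. In particular
$e\cdot\omega=0$ and $e^2=0$, so $e=0$ by Lemma \ref{index}.
\qed

\begin{thry}[Teleman]\label{main}
Let $X$ be a compact connected complex surface with $b_1(X)$ odd. For
$c\in\BC$ the following conditions are equivalent:
\begin{enumerate}
\item $c$ pairs non-negatively with every Gauduchon form.
\item $c$ contains a closed positive current.
\item $c=t_0\gamma_0+\sum_{D\in{\cal N}(X)}t_D\{D\}$ with $t_0\geq0$ and all
$t_D\geq0$.
\end{enumerate}
\end{thry}

\pf The implication $3\Rightarrow1$ follows from Proposition \ref{line} and the
positivity of the area of a curve. The implication $1\Rightarrow2$ is Lemma
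\ref{duality}.

For $2\Rightarrow3$, let $T\in c$ be a closed positive current. Using (B),
write ${\bf 1}_CT=t_C[C]$ for each curve $C$. Two distinct curves meet in a
finite set, which $T$ does not charge. Hence
$$\sum_Ct_C\int_C\omega\leq\int_XT\wedge\omega<\infty\ .$$
So only countably many $t_C$ are non-zero, the series $\sum_Ct_C[C]$ converges
in mass, and
$$R:=T-\sum_Ct_C[C]$$
is a closed positive current which charges no curve. Corollary \ref{square}
gives $\{R\}^2\geq0$, so $\{R\}\in\Gamma$ by Proposition \ref{line}. By the same
proposition, $\{C\}\in\Gamma$ for every curve $C\notin{\cal N}(X)$. Now consider
the closed positive current
$$T':=T-\sum_{D\in{\cal N}(X)}t_D[D]=R+\sum_{C\notin{\cal N}(X)}t_C[C]\ .$$
Each term on the right vanishes on all closed $(1,1)$-forms, hence so does
$T'$. Therefore $\{T'\}^2=0$, and $\{T'\}=t_0\gamma_0$ for some $t_0\in\R$.
Finally, $t_0\geq0$ because $\int_XT'\wedge\omega\geq0$.
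\qed

Taking $c=\gamma_0$, we recover the existence of a non-zero exact positive
current on $X$, which was an ingredient of the proof in \cite{Te}.

\section{Applications}

We close with the consequences drawn in \cite[Corollaries 3.8 and 3.10]{Te};
the deductions are Teleman's. The {\it effective cone}
${\cal E}(X)\subset{\cal P}(X)$ is the convex cone generated by the classes of
curves.

\begin{co}
Let $X$ be a compact connected complex surface with $b_1(X)$ odd.
\begin{enumerate}
\item Every pseudo-effective class has the same image in $H^2(X,\R)$ as some
class in ${\cal E}(X)$.
\item ${\cal E}(X)={\cal P}(X)$ if and only if $X$ carries a non-zero effective
divisor $D$ with $D^2=0$.
\item If a holomorphic line bundle ${\cal L}$ has non-negative degree for all
Gauduchon metrics, then a positive multiple of $c_1({\cal L})\in H^2(X,\R)$ is
the class of an effective, possibly empty, divisor.
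\end{enumerate}
\end{co}

\pf The first statement follows from Theorem \ref{main}, since $\gamma_0$ maps
to $0$.

Suppose that a rational class in $H^2(X,\R)$ is a combination of classes of
curves with positive real coefficients. These coefficients solve a rational
linear system, whose rational solutions are dense among the real ones. So they
can be chosen positive and rational. Applied to $c_1({\cal L})$, this proves
the third statement.

For the second, Theorem \ref{main} shows that ${\cal E}(X)={\cal P}(X)$ exactly
when $\gamma_0\in{\cal E}(X)$. In that case the preceding observation, applied
to the zero class, gives a non-zero effective divisor with $D^2=0$. Conversely,
the class of such a divisor is a positive multiple of $\gamma_0$, by
Proposition \ref{line}.
\qed

\end{document}
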